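\documentclass[12pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\GG}{\mathbb G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\gG}{\mathfrak G}
\newcommand{\gT}{\mathfrak T}
\newcommand{\gC}{\mathfrak C}
\newcommand{\ff}{\mathbf f}
\newcommand{\aff}{\mathrm{aff}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Transp}{Transp}
\DeclareMathOperator{\inn}{int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
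\numberwithin{equation}{section}

\title[Bruhat--Tits group schemes]{When is a Bruhat--Tits group scheme affine?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, in terms of Weyl groups, which Bruhat--Tits models of a split reductive group over a regular base are affine. They all are in types $A$ and $C$; in every other type, two parahoric models can glue to a non-affine group scheme over the plane. The affine hull is always smooth. These results come from a study of arbitrary smooth group schemes with connected affine fibers, whose affineness turns out to be detected by normalizers of tori.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a connected regular noetherian scheme with function field $K$. Let $G$ be a split reductive $\ZZ$--group scheme with root system $\Phi$. Suppose given distinct prime divisors $D_1,\dots,D_n$ of $S$ and a tuple $\ff=(f_1,\dots,f_n)$ of concave functions $\Phi\cup\{0\}\to\ZZ$. Bruhat--Tits theory attaches to $f_i$ a smooth affine model of $G_K$ over the discrete valuation ring of $D_i$. These models are localizations of one smooth $S$--group scheme $\gG_\ff$ with connected fibers, which is characterized by its big cell (\S\ref{subsec_construction}). We want to know whether $\gG_\ff$ is affine over $S$.

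Bases of higher dimension were first considered by Bruhat and Tits \cite[3.2.15, 3.9.4]{BT}, who left affineness open. By results of Raynaud, $\gG_\ff$ is quasi-affine, and its affine hull is a smooth group scheme if $\dim S\leq2$ \cite[VII.2.2, VII.3.1]{R}. Over the affine line on a discrete valuation ring or on $\ZZ$, with one divisor, affineness was proved by Pappas--Zhu \cite[\S4]{PZ} and by Louren\c co \cite[\S1.1]{Lo}, who also treat twisted groups. Louren\c co uses Iwahori--Weyl groups to exclude extra components in the fibers of the affine hull, and this is the closest precedent for our method.

Balaji and Pandey studied $\gG_\ff$ in any dimension, for normal crossing divisors and under tameness assumptions. They asked for a characterization of the tuples $\ff$ such that $\gG_\ff$ is affine \cite[\S1.3]{BP1}. To state the answer, we put
\[
\Phi_i=\{a\in\Phi \mid f_i(a)+f_i(-a)=0\},\qquad I(s)=\{i\mid s\in D_i\}\quad (s\in S),
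\]
and we write $W(\Psi)$ for the group generated by the reflections in a set of roots $\Psi$.

\begin{theorem}\label{thm_main}
The following conditions are equivalent:

\smallskip
(i) $\gG_\ff$ is affine over $S$;

\smallskip
(ii) $\bigcap_{i\in I(s)}W(\Phi_i)=W\bigl(\bigcap_{i\in I(s)}\Phi_i\bigr)$ for every $s\in S$.

\smallskip
\noindent Whether or not they hold, the affine hull of $\gG_\ff$ is a smooth $S$--group scheme with identity component $\gG_\ff$. Its group of components at $s$ is the quotient of the left side of (ii) by the right side.
\end{theorem}

There is no assumption on the residue characteristics or on the way the divisors meet. Condition (ii) holds for all data if and only if $\Phi$ has only components of types $A$ and $C$ (Corollary \ref{cor_types}). It fails for two parahoric models of $G_2$ along the axes of the affine plane, over any field (Example \ref{ex_G2}).

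This calls for a correction to the literature. The existence of a smooth model which is both affine and fiberwise connected is asserted, in the tame case, in \cite[Th.~1.3.(1)]{BP1} for parahoric tuples and in the recent preprint \cite[Th.~1.2]{BP2} for general ones. The example shows that the two properties cannot always be had together. By Theorem \ref{thm_main} each of them can be had separately, even without tameness.

The main tool has nothing to do with buildings. Smooth group schemes with connected affine fibers need not be affine \cite[VII.3]{R}, and we show that the defect is always visible on the normalizer of a torus. Here is a special case of Theorem \ref{thm_criterion}, which does not require a maximal torus to exist.

\begin{theorem}\label{thm_intro2}
Let $\gG$ be a smooth group scheme with connected affine fibers over a noetherian scheme, and let $\gT$ be a maximal torus of $\gG$. Then $\gG$ is affine if and only if the normalizer $N_\gG(\gT)$ is affine.
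\end{theorem}

The last section returns to the original method of Bruhat and Tits, namely taking the schematic closure in a representation. In dimension two such a closure can fail to be flat \cite[3.2.15]{BT}. Assuming $f_i(0)=0$ for all $i$, we construct in any dimension a representation for which the closure is the smooth group scheme of Theorem \ref{thm_main} (Theorem \ref{thm_linear}).

\section{Conventions and standard facts}

\subsection{Notation}
(a) The base scheme $S$ is noetherian. For an $S$--scheme, the words affine, quasi-affine and smooth refer to the structure morphism. Products of $S$--schemes are taken over $S$. Smooth group schemes are assumed to be separated and of finite type, which is automatic when the fibers are connected \cite[VI$_B$.5.5]{SGA3}.

\smallskip
\noindent(b) Let $\gG$ be a smooth $S$--group scheme with affine fibers. A subtorus $\gT$ is \emph{maximal at} $s\in S$ if the geometric fiber $\gT_{\bar s}$ is a maximal torus of $\gG_{\bar s}$. It is \emph{maximal} if this holds for all $s$. A \emph{Cartan subgroup} is a smooth closed subgroup scheme whose geometric fibers are Cartan subgroups. We use freely the theory of linear algebraic groups over an algebraically closed field \cite{Bo}.

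\subsection{Affine hulls}\label{subsec_hull}
Let $p:X\to S$ be separated and of finite type. Its \emph{affine hull} is $X^\aff=\Spec(p_*\cO_X)$, which need not be of finite type. Its formation commutes with flat base change. The canonical map $j:X\to X^\aff$ is an open immersion if and only if $X$ is quasi-affine.

\smallskip
\noindent(a) If $Z$ is flat over $S$, then $(\mathrm{id}\times j)_*\cO_{Z\times X}=\cO_{Z\times X^\aff}$. Hence any $S$--morphism from $Z\times X$ to an affine $S$--scheme extends uniquely to $Z\times X^\aff$. In particular a smooth group scheme $\gG$ acts on $\gG^\aff$ by left translations. If $\gG^\aff$ is flat, it is a group scheme and $j$ is a homomorphism.

\smallskip
\noindent(b) Assume that $S$ is regular and that $X$ is smooth. Then $X$ is normal, and its points of codimension $\leq1$ lie over points of codimension $\leq1$. If $X$ is open in a smooth affine $S$--scheme $X'$, with complement of codimension $\geq2$, then $X^\aff=X'$.

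\subsection{Transporters}
Let $\gG$ be a smooth $S$--group scheme and let $\gT$ be an $S$--torus. We need the following result of Grothendieck, see \cite[XI.2]{SGA3}.

\begin{lemma}\label{lem_transp}
Let $X$ be any $S$--scheme and let $u,v:\gT_X\to\gG_X$ be homomorphisms. The functor $\Transp(u,v)$ of points $g$ such that $\inn(g)\circ u=v$ is a closed subscheme of $\gG_X$ which is smooth over $X$.
\end{lemma}

\begin{proof}
The statement is local on $X$, and a limit argument reduces it to the case where $X$ is noetherian. The functor is a closed subscheme because $\gT$ is essentially free and $\gG$ is separated \cite[VIII.6.4, 6.5]{SGA3}. To lift a point along a square-zero thickening of affine schemes, first lift it to a point $g$ of $\gG$. Then $\inn(g)\circ u$ and $v$ have the same reduction, so they are conjugate by a point reducing to $1$ \cite[IX.3.2, 3.3]{SGA3}.
\end{proof}

\subsection{Weyl groups}\label{subsec_weyl}
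Assume that $\gG$ has affine fibers and that $\iota:\gT\to\gG$ is a split subtorus. We denote by $\End(\gT)$ the set of endomorphisms of $\gT$ given by an integer matrix. For $w\in\End(\gT)$ we put
\[
N_w=\Transp(\iota,\iota\circ w).
\]
This is a smooth closed subscheme of $\gG$, empty unless $w$ is invertible. Its image $S_w\subset S$ is open, and $N_w\to S_w$ is a torsor under the centralizer $N_1=Z_\gG(\gT)$. The finite group
\[
W_s=\{w\mid s\in S_w\}
\]
is the Weyl group of $(\gG_{\bar s},\gT_{\bar s})$. Since $S$ has finitely many generic points, only finitely many $N_w$ are nonempty. Their disjoint union is the normalizer $N_\gG(\gT)$, which is thus smooth and closed in $\gG$; by descent this also holds for non-split tori. If $\gG$ has connected fibers, so has $Z_\gG(\gT)$ \cite[11.12]{Bo}.

The next lemma is a form of the Frattini argument.

\begin{lemma}\label{lem_slice}
Let $X$ be an $S$--scheme with an action of $\gG$. Let $\varphi:\gT_X\to\gG_X$ be a homomorphism such that $\varphi_{gx}=\inn(g)\circ\varphi_x$ for all points $g,x$ with values in an $S$--scheme. For $w\in\End(\gT)$, the condition $\varphi_x=\iota\circ w$ defines a closed subscheme $X_w\subset X$, and the action map
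\[
\gG\times X_w\longrightarrow X
\]
is smooth. If $\gT$ is maximal at $s$, the images of these maps cover the fiber $X_s$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem_transp}, $P_w=\Transp(\iota\circ w,\varphi)$ is closed in $\gG\times X$ and smooth over $X$. Its pull-back by the unit section is $X_w$. The automorphism $(g,x)\mapsto(g,gx)$ of $\gG\times X$ carries $\gG\times X_w$ onto $P_w$, whence the smoothness. If $x$ is a geometric point over $s$, the image of $\varphi_x$ is a torus, so it is conjugate to a subtorus of the maximal torus $\gT_x$. This means that $x$ lifts to some $P_w$.
\end{proof}

\section{Tori and affine hulls}

\subsection{Structure of the affine hull}
We begin with quasi-affineness. The proof uses the classical action of a group on the infinitesimal neighborhoods of its unit section.

\begin{proposition}\label{prop_qaff}
Let $\gG$ be a smooth $S$--group scheme with connected affine fibers. If $Z_\gG(\gT)$ is quasi-affine for some subtorus $\gT$, then $\gG$ is quasi-affine.
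\end{proposition}

\begin{proof}
We may assume that $S$ is affine and that $\gT$ is split. Put $Z=Z_\gG(\gT)$ and let $\cI$ be the ideal of the unit section. Conjugation defines a representation $\rho_m$ of $\gG$ on the locally free $\cO_S$--module $\cO_\gG/\cI^{m+1}$. The kernels form a decreasing sequence of closed subschemes. We fix $m$ from which it is constant, and write $\rho:\gG\to\GL(\cE)$ for $\rho_m$. A geometric point of $\ker\rho$ acts trivially on the completed local ring at $1$ of its fiber. As the fiber is integral, this point is central.

Let $p_\chi$ be the projectors onto the weight spaces of $\gT$ in $\cE$. The quotient $\gG/Z$ is a separated algebraic space of finite type \cite[Cor.~6.3]{A}. The formula $g\mapsto(\rho(g)p_\chi\rho(g)^{-1})_\chi$ defines a morphism $q$ from $\gG/Z$ to a vector bundle over $S$. We claim that $q$ is quasi-finite.

To see this we work over an algebraically closed field. Let $L$ be the reduced stabilizer of $(p_\chi)$ and let $C$ be the reduced center of $\gG$. For $g\in L$ and $t\in\gT$, the commutator $gtg^{-1}t^{-1}$ lies in $\ker\rho$, hence in $C$. So $L$ normalizes the commutative group $\gT C$, and also its unique maximal torus, which contains $\gT$. By rigidity of tori we have $L^0\subset Z$. Thus $L/Z$ is finite, and the claim follows.

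A separated quasi-finite morphism is quasi-affine \cite[II.6.15]{K}, so $\gG/Z$ is a quasi-affine scheme. The $Z$--torsor $\gG\to\gG/Z$ is quasi-affine by descent. Therefore $\gG$ is quasi-affine.
\end{proof}

\begin{proposition}\label{prop_key}
Let $\gG$ be a smooth quasi-affine $S$--group scheme, let $\gT$ be a split subtorus and put $Y=\gG^\aff$.

\smallskip
\noindent(1) There is a unique homomorphism $\varphi:\gT_Y\to\gG_Y$ such that $\varphi_g=\inn(g)\circ\iota$ for all points $g$ of $\gG$. It satisfies $\varphi_{gy}=\inn(g)\circ\varphi_y$.

\smallskip
\noindent(2) The closed subschemes $Y_w$ of Lemma \ref{lem_slice} satisfy $Y_w\cap\gG=N_w$ and $Y_w=N_w^\aff$.

\smallskip
\noindent(3) The maps $\gG\times N_w^\aff\to Y$ are smooth. Their images cover $Y_s$ whenever $\gT$ is maximal at $s$.
\end{proposition}

\begin{proof}
(1) By \S\ref{subsec_hull}.(a), the map $(g,t)\mapsto gtg^{-1}$ extends uniquely to $c:Y\times\gT\to Y$, and $c(y,1)=1$. We have to show that the open subscheme $V=c^{-1}(\gG)$ is all of $Y\times\gT$. Using the action of $\gG$ on $Y$, both sides of
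\begin{equation}\label{eq_hom}
c(y,tt')=c(y,t)\cdot c(y,t')
\end{equation}
are morphisms $V\times\gT\to Y$. They agree on the schematically dense open subscheme $\gG\times\gT\times\gT$, so they are equal.

Let $y$ be a geometric point of $Y$. The fiber $V_y$ is an open subset of a torus and contains $1$. Hence each point of that torus is a product of two points of $V_y$, and so lies in $V_y$ by \eqref{eq_hom}. Thus $c$ takes its values in $\gG$, and \eqref{eq_hom} says that it defines a homomorphism $\varphi$. The equivariance holds on $\gG\times\gG\times\gT$, hence on $\gG\times Y\times\gT$ by density.

\smallskip
\noindent(2) The first equality is the definition of $N_w$. Let $j_w:N_w\to Y_w$ be the inclusion. Since $\gG\subset Y$ is stable under translations, $\mathrm{id}\times j_w$ is the base change of $j:\gG\to Y$ by the action map $\gG\times Y_w\to Y$. This map is flat by Lemma \ref{lem_slice}, and $j_*\cO_\gG=\cO_Y$. It follows that
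\[
\cO_{\gG\times Y_w}\longrightarrow(\mathrm{id}\times j_w)_*\cO_{\gG\times N_w}
\]
is an isomorphism. But this is also the pull-back of $\cO_{Y_w}\to j_{w*}\cO_{N_w}$ by the faithfully flat projection $\gG\times Y_w\to Y_w$. So $\cO_{Y_w}=j_{w*}\cO_{N_w}$. As $Y_w$ is closed in $Y$, it is affine over $S$, and we obtain $Y_w=N_w^\aff$.

\smallskip
\noindent(3) Combine (2) with Lemma \ref{lem_slice}.
\end{proof}

\subsection{Characterization of affine group schemes}

\begin{theorem}\label{thm_criterion}
Let $\gG$ be a smooth $S$--group scheme with connected affine fibers. The following conditions are equivalent:

\smallskip
(i) $\gG$ is affine;

\smallskip
(ii) each $s\in S$ has an \'etale neighborhood $(S',s')$ with a subtorus $\gT\subset\gG_{S'}$ which is maximal at $s'$ and whose normalizer is affine over $S'$.

\smallskip
\noindent If $\gG$ has a Cartan subgroup $\gC$, they are also equivalent to

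\smallskip
(iii) $N_\gG(\gC)$ is affine.
\end{theorem}

\begin{proof}
$(i)\Longrightarrow(ii)$. The fiber $\gG_s$ has a maximal torus, which lifts to an \'etale neighborhood since $\gG$ is smooth and affine \cite[XIV.1.1, XI.5.8]{SGA3}. The normalizer of the lift is closed in $\gG_{S'}$.

\smallskip
\noindent$(ii)\Longrightarrow(i)$. We may take $\gT$ split. Then all $N_w$ are affine over $S'$. The case $w=1$ and Proposition \ref{prop_qaff} show that $\gG_{S'}$ is quasi-affine. As $s$ is arbitrary, $j:\gG\to\gG^\aff$ is an open immersion. Since $N_w^\aff=N_w$, Proposition \ref{prop_key}.(3) shows that the fiber of $(\gG_{S'})^\aff$ at $s'$ is contained in $\gG_{S'}$. Hence $j$ is surjective, so it is an isomorphism.

\smallskip
\noindent$(i)\Longrightarrow(iii)$. The normalizer of $\gC$ is a closed subscheme of $\gG$ \cite[XI.6.11]{SGA3}.

\smallskip
\noindent$(iii)\Longrightarrow(ii)$. The group $\gC$ is affine, so the maximal torus of $\gC_s$ lifts to a subtorus $\gT$ of $\gC$ over a connected \'etale neighborhood, which we take as base. Then $\gT$ is maximal in $\gG$ at $s$. The inclusions of $Z_\gC(\gT)$ in $\gC$ and in $Z_\gG(\gT)$ are closed immersions of smooth group schemes with connected fibers. They are equalities at $s$, hence everywhere by comparing dimensions. Thus $\gC=Z_\gG(\gT)$, and $N_\gG(\gT)$ is a closed subscheme of $N_\gG(\gC)$.
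\end{proof}

Theorem \ref{thm_intro2} follows at once.

\begin{corollary}\label{cor_weyl}
Assume moreover that $\gG$ has a split subtorus $\gT$ with $Z_\gG(\gT)=\gT$. Then $\gG$ is affine if and only if all the open immersions $S_w\to S$ are affine.
\end{corollary}

\begin{proof}
We may assume that $S$ is affine. The torus $\gT$ is maximal and $\pi:N_w\to S_w$ is a $\gT$--torsor. If $S_w$ is affine, so is $N_w$. Conversely, each quasi-coherent sheaf $\mathcal F$ on $S_w$ is a direct summand of $\pi_*\pi^*\mathcal F$. So if $N_w$ is affine, then $S_w$ is affine by Serre's criterion. We conclude by Theorem \ref{thm_intro2}.
\end{proof}

\subsection{Regular base}
For the same class of groups, Raynaud's theorem \cite[VII.3.1]{R} on the smoothness of the affine hull holds in every dimension.

\begin{theorem}\label{thm_hull}
Assume that $S$ is regular and connected. Let $\gG$ be a smooth $S$--group scheme with connected affine fibers, having a split subtorus $\gT$ with $Z_\gG(\gT)=\gT$. Then $\gG^\aff$ is a smooth $S$--group scheme with identity component $\gG$. For $s\in S$ we have
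\[
\pi_0\bigl((\gG^\aff)_{\bar s}\bigr)\cong W_s^+/W_s,\qquad W_s^+=\bigcap_xW_x,
\]
where $x$ runs over the points of codimension $\leq1$ which specialize to $s$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop_qaff}, $\gG$ is open in $Y=\gG^\aff$. Let $w$ be such that $S_w\neq\emptyset$. Let $S_w^+$ be the complement in $S$ of the components of codimension one of $S\setminus S_w$. Then $s\in S_w^+$ if and only if $w\in W_s^+$. Since $S$ is regular, $S_w^+$ is the complement of a Cartier divisor, hence is affine over $S$. For the same reason line bundles on $S_w$ extend to $S_w^+$. So the $\gT$--torsor $N_w$ extends to a $\gT$--torsor $N_w^+\to S_w^+$, and $N_w^\aff=N_w^+$ by \S\ref{subsec_hull}.(b).

Proposition \ref{prop_key} now gives a smooth surjection $\coprod_w\gG\times N_w^+\to Y$ whose source is smooth over $S$. Hence $Y$ is smooth over $S$ \cite[Tag 05B5]{St}. By \S\ref{subsec_hull}.(a) it is a group scheme. The open subgroup $\gG$ has connected fibers, so it is the identity component.

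By density $\varphi_y=\inn(y)\circ\iota$, so $N^+=\coprod N_w^+$ is the normalizer of $\gT$ in $Y$. The above surjection shows that $N^+_{\bar s}$ meets every component of $Y_{\bar s}$. Finally $N^+_{\bar s}/\gT_{\bar s}=W_s^+$ and $(N^+\cap\gG)_{\bar s}/\gT_{\bar s}=W_s$.
\end{proof}

\section{Bruhat--Tits case}

Let $G$ be a split reductive $\ZZ$--group scheme with split maximal torus $T$, root system $\Phi$ and Weyl group $W$. We choose root homomorphisms $u_a:\GG_a\to G$ so that $u_a$ and $u_{-a}$ come from the elementary matrices through a homomorphism $\SL_2\to G$.

A function $f:\Phi\cup\{0\}\to\ZZ$ is \emph{concave} if $f(\sum a_j)\leq\sum f(a_j)$ for every nonempty finite family in $\Phi\cup\{0\}$ whose sum lies in $\Phi\cup\{0\}$. A real-valued concave function defines the same model as its ceiling, so nothing is lost by taking integer values. The \emph{parahoric} functions are those of the form $a\mapsto\lceil-\langle a,\theta\rangle\rceil$ with $\theta\in X_*(T)\otimes\RR$.

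We have $0\leq f(0)\leq f(a)+f(-a)$. It follows that the set of roots with $f(a)+f(-a)=0$ is symmetric and closed, and that it is empty if $f(0)>0$.

\subsection{The group scheme $\gG_\ff$}\label{subsec_construction}
Fix positive roots, an ordering of $\Phi$ and a basis $(\chi_j)$ of $X^*(T)$. The big cell
\[
\Omega=\prod_{a<0}U_a\times T\times\prod_{a>0}U_a\subset G
\]
has coordinates $x_a$ and $y_j=\chi_j-1$. Conjugation by $T$ grades $\ZZ[\Omega]$, with $x_a$ of degree $a$ and $y_j$ of degree $0$. Following Chevalley \cite[\S4]{C}, let $\delta(g)$ be the determinant of the diagonal block of $\mathrm{Ad}(g)$ indexed by the positive roots. Then $\Omega$ is the locus where $\delta$ is invertible, and on $\Omega$ the function $\delta$ is a character of the factor $T$.

In this subsection $S$ is any integral noetherian scheme, with function field $K$. We are given effective Cartier divisors $D_1,\dots,D_n$ and concave functions $\ff=(f_1,\dots,f_n)$. On an affine open $\Spec A$ where $D_i$ has an equation $z_i$, we put
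\[
z^{\ff(a)}=\prod_iz_i^{f_i(a)},\qquad \xi_a=x_a/z^{\ff(a)},\qquad\eta_j=y_j/z^{\ff(0)}.
\]
The subring $A[\xi_a,\eta_j,\chi_j^{-1}]$ of $K[\Omega]$ does not depend on the equations. These subrings define a smooth affine $S$--scheme $\Omega_\ff$ with a section $1$. Its fibers are nonempty open subsets of affine spaces.

For $\ff(0)=0$ the existence statement below is known \cite[Th.~3.2.5]{Lo}, and the use of birational group laws goes back to \cite[3.1.7]{BT} and \cite{La}. We include the proof because we need to keep track of $\delta$.

\begin{proposition}\label{prop_exist}
(1) There is a unique smooth model $\gG_\ff$ of the group $G_K$ which has connected fibers and for which $\Omega_K\subset G_K$ extends to an open immersion $\Omega_\ff\to\gG_\ff$.

\smallskip
\noindent(2) The function $\delta$ is regular on $\gG_\ff$ and is invertible exactly on $\Omega_\ff$. Locally on $S$, the function $\delta-1$ is divisible by $z^{\ff(0)}$.

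\smallskip
\noindent(3) $\gG_\ff$ is quasi-affine, and $\Omega_\ff$ is also the locus where $\delta$ is invertible in $\gG_\ff^\aff$.
\end{proposition}

\begin{proof}
Uniqueness is that of the solution of a birational group law \cite[5.1/3]{BLR}. We may therefore assume that $S=\Spec A$ as above.

\smallskip
\noindent(1) Let $P\in\ZZ[\Omega\times\Omega]$ be homogeneous of degree $b\in\Phi\cup\{0\}$ with $P(1,1)=0$. Up to a product of characters of the two tori, $P$ is a combination of nonconstant monomials of degree $b$ in the coordinates. By concavity,
\begin{equation}\label{eq_div}
P\in z^{\ff(b)}\,\cO(\Omega_\ff\times\Omega_\ff).
\end{equation}
Consider the maps $m_1(g,h)=gh$, $m_2(g,h)=g^{-1}h$, $m_3(g,h)=gh^{-1}$ and put $\Delta_k=\delta\circ m_k$. By \eqref{eq_div} applied to $\Delta_k-1$, the function $\Delta_k$ is regular on $\Omega_\ff\times\Omega_\ff$. Let $V_k$ be the open subscheme where it is invertible. The pull-backs by $m_k$ of $x_a$, $y_j$ and $\chi_j^{-1}-1$ have the form $P/\Delta_k^N$, with $P$ as above of degree $a$, $0$ and $0$ respectively. So $m_k$ extends to a morphism $V_k\to\Omega_\ff$.

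Identities between these morphisms can be checked over $K$. As $\delta$ is a unit on $\Omega_\ff$, we find that $(g,h)\mapsto(g,gh)$ is an isomorphism $V_1\to V_2$ with inverse $(g,h)\mapsto(g,g^{-1}h)$. Likewise $(g,h)\mapsto(gh,h)$ is an isomorphism $V_1\to V_3$, and $m_1$ is associative. The open set $V_1$ contains all points $(g,1)$ and $(1,g)$, while $V_2$ and $V_3$ contain the diagonal. Hence each $V_k$ is dense in every fiber of both projections to $\Omega_\ff$.

Thus $m_1$ is a strict birational group law on the smooth separated scheme $\Omega_\ff$. By the Artin--Weil theorem \cite[6.6/1]{BLR}, it is induced by a smooth separated group scheme $\gG_\ff$ containing $\Omega_\ff$ as a fiberwise dense open subscheme. Its fibers are connected, and its generic fiber is $G_K$ by uniqueness.

\smallskip
\noindent(2) The product map $\Omega_\ff\times\Omega_\ff\to\gG_\ff$ is smooth and surjective. The function $(\Delta_1-1)/z^{\ff(0)}$ is regular by \eqref{eq_div}. It descends to $\gG_\ff$, because by flatness the descent condition can be checked over $K$. So $(\delta-1)/z^{\ff(0)}$ and $\delta$ are regular. The locus where $\delta$ is invertible contains $\Omega_\ff$ and is the image of $V_1$; it is therefore $\Omega_\ff$.

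\smallskip
\noindent(3) Put $Y=\gG_\ff^\aff$ and let $Y_\delta$ be the principal open subset defined by $\delta$. By (2) we have $\cO(\gG_\ff)[1/\delta]=\cO(\Omega_\ff)$, so $j:\gG_\ff\to Y$ is an isomorphism over $Y_\delta$. By equivariance, $j$ becomes an isomorphism after base change by the smooth map $\gG_\ff\times Y_\delta\to Y$. The image of this map is open and contains $j(\gG_\ff)$. Hence $j$ is an open immersion.
\end{proof}

Over a discrete valuation ring, $\gG_\ff$ is the usual connected Bruhat--Tits model. For $\ff(0)=0$ and in the setting of \cite[Th.~1.3]{BP1}, it is the $n$BT--group scheme of that paper, since the big cells agree.

We define $\Phi_i$ and $I(s)$ as in the introduction and put $\Phi_s=\bigcap_{i\in I(s)}\Phi_i$. Empty intersections are taken in $\Phi$ or in $W$. Let $S^\circ$ be the complement of those $D_i$ for which $f_i(0)>0$. Proposition \ref{prop_exist} gives
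\begin{equation}\label{eq_outside}
(\gG_\ff^\aff)_s\subset\Omega_\ff\qquad\text{for }s\notin S^\circ,
\end{equation}
since $\delta=1$ on such a fiber.

\begin{lemma}\label{lem_weyl}
Over $S^\circ$, the torus $T$ is a subtorus of $\gG_\ff$ equal to its own centralizer, and $W_s=W(\Phi_s)$ for all $s\in S^\circ$.
\end{lemma}

\begin{proof}
We work near $s\in S^\circ$. The factors of $\Omega_\ff$ give immersions $T_S\to\gG_\ff$ and $v_a:\GG_{a,S}\to\gG_\ff$, where $v_a(\xi)=u_a(z^{\ff(a)}\xi)$. They are homomorphisms, since they are so over $K$. The Lie algebra of $\gG_\ff$ is the sum of $\Lie(T_S)$ and of one line of weight $a$ for each root $a$. The centralizer of $T$ is smooth with connected fibers and has Lie algebra $\Lie(T_S)$, so it is $T_S$.

We have $W_s\subset W$ because the sets $S_w$ are open. Moreover $W_s$ is the Weyl group of a connected linear algebraic group, so it is generated by reflections \cite[11.20, 14.8]{Bo}. It remains to see that the reflection $s_a$ lies in $W_s$ if and only if $a\in\Phi_s$. The latter condition means that $c=z^{\ff(a)}z^{\ff(-a)}$ is a unit at $s$.

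If $c$ is a unit, then $v_a(1)v_{-a}(-c^{-1})v_a(1)$ is a local section of $N_{s_a}$. Suppose now that $c(s)=0$. A computation in $\SL_2$ gives
\[
v_a(\xi)\,v_{-a}(\xi')=v_{-a}(\xi'/d)\;a^\vee(d)\;v_a(\xi/d),\qquad d=1+c\,\xi\xi',
\]
wherever $d$ is invertible. So the two root groups commute in the fiber at $\bar s$, and together with $T$ they generate a solvable group. By comparing dimensions, this group is the centralizer $L$ of the torus $(\ker a)^0_{\mathrm{red}}$, which is connected. A representative of $s_a$ would lie in $L$. This is impossible, since in a connected solvable group the normalizer of a torus centralizes it \cite[10.6]{Bo}.
\end{proof}

\begin{corollary}\label{cor_anybase}
$\gG_\ff$ is affine if and only if, for every $w\in W$, the open subset $\{s\in S\mid w\in W(\Phi_s)\}$ is affine over $S$.
\end{corollary}

\begin{proof}
By \eqref{eq_outside}, $\gG_\ff$ is affine if and only if its restriction to $S^\circ$ is. For $w\neq1$ the subset in question lies in $S^\circ$, and $S^\circ\to S$ is affine. We conclude by Lemma \ref{lem_weyl} and Corollary \ref{cor_weyl}.
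\end{proof}

\subsection{The main result}
From now on $S$ is regular and connected, and the $D_i$ are distinct prime divisors. We say that a model of $G_K$ over $S$ is \emph{of type $\ff$} if it coincides with $\gG_\ff$, as a model, over each local ring of dimension one of $S$. The next statement contains Theorem \ref{thm_main}.

\begin{theorem}\label{thm_complete}
(1) The affine hull $\gG_\ff^\aff$ is a smooth $S$--group scheme with identity component $\gG_\ff$. It is the only smooth affine model of type $\ff$. For $s\in S$ we have
\[
\pi_0\bigl((\gG_\ff^\aff)_{\bar s}\bigr)\cong\Bigl(\,\bigcap_{i\in I(s)}W(\Phi_i)\Bigr)\Big/\,W(\Phi_s).
\]

\noindent(2) The following conditions are equivalent:

\smallskip
(i) $\gG_\ff$ is affine;

\smallskip
(ii) there is a smooth affine model of type $\ff$ with connected fibers;

\smallskip
(iii) $\bigcap_{i\in I(s)}W(\Phi_i)=W(\Phi_s)$ for every $s\in S$.
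\end{theorem}

\begin{proof}
(1) By Lemma \ref{lem_weyl}, Theorem \ref{thm_hull} applies over $S^\circ$. For a point $x\in S^\circ$ of codimension $\leq1$, the group $W_x$ is $W(\Phi_i)$ if $x$ is the generic point of $D_i$, and is $W$ otherwise. This proves smoothness and the formula over $S^\circ$.

By \eqref{eq_outside}, the remaining points of $\gG_\ff^\aff$ lie in the smooth open subscheme $\Omega_\ff$. So $\gG_\ff^\aff$ is smooth, and it is a group scheme with identity component $\gG_\ff$. For $s\notin S^\circ$ its fiber is connected. The right side of the formula is then trivial as well, because $\Phi_i=\emptyset$ for some $i\in I(s)$.

Let $\gG'$ be a smooth affine model of type $\ff$ and let $U\subset S$ be a nonempty affine open subset. By \S\ref{subsec_hull}.(b), $\cO(\gG'_U)$ is the intersection in $K[G]$ of the rings $\cO(\gG'\times\Spec\cO_{S,x})$, for $x\in U$ of codimension $\leq1$. The same holds for $\gG_\ff$. Hence $\gG'=\gG_\ff^\aff$.

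\smallskip
\noindent(2) By (1), each of the three conditions says that $\gG_\ff^\aff$ has connected fibers.
\end{proof}

A \emph{Levi subsystem} is the set of all roots vanishing on some subspace of $X_*(T)\otimes\RR$.

\begin{corollary}\label{cor_levi}
Assume that for each $s\in S$ there is at most one $i\in I(s)$ such that $\Phi_i$ is not a Levi subsystem. Then $\gG_\ff$ is affine.
\end{corollary}

\begin{proof}
Fix $s$. Let $\Psi$ be the exceptional subsystem, or $\Phi$ if there is none. Let $E$ be the sum of subspaces defining the other $\Phi_i$, $i\in I(s)$. An element of $\bigcap_{i\in I(s)}W(\Phi_i)$ lies in $W(\Psi)$ and fixes $E$ pointwise. It is thus a product of reflections in roots of $\Psi$ vanishing on $E$ \cite[V.3.3, Prop.~2]{Bou}, and these roots belong to $\Phi_s$.
\end{proof}

\section{Dependence on the Dynkin type}

We count $B_2=C_2$ and $D_3=A_3$ among the types $C$ and $A$.

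\begin{corollary}\label{cor_types}
Let $k$ be a field. The following conditions are equivalent:

\smallskip
(i) every irreducible component of $\Phi$ is of type $A$ or $C$;

\smallskip
(ii) $\gG_\ff$ is affine for all choices of the regular base, of the divisors and of $\ff$;

\smallskip
(iii) $\gG_\ff$ is affine for every pair $\ff$ of parahoric functions placed on the coordinate axes of $\mathbb A^2_k$.
\end{corollary}

\begin{proof}
$(i)\Longrightarrow(ii)$. We show that $\Psi\mapsto W(\Psi)$ commutes with intersections of symmetric closed subsets. We may assume that $\Phi$ is irreducible of rank $r$. In the usual coordinates, put $P=\{e_1,\dots,e_{r+1}\}$ in type $A$ and $P=\{\pm e_1,\dots,\pm e_r\}$ in type $C$. The roots are exactly the differences of two distinct elements of $P$. Hence, for $\Psi$ symmetric and closed, the condition $\mu-\nu\in\Psi\cup\{0\}$ is an equivalence relation on $P$. In type $C$ it is compatible with negation.

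The group $W$ consists of all permutations of $P$ in type $A$, and of those commuting with negation in type $C$. The reflection in $\mu-\nu$ exchanges $\mu$ and $\nu$ (and $-\mu$ and $-\nu$ in type $C$) and fixes the other elements. So $W(\Psi)$ is the subgroup preserving each equivalence class:
\[
W(\Psi)=\bigl\{w\in W\mid w\mu-\mu\in\Psi\cup\{0\}\text{ for all }\mu\in P\bigr\}.
\]
This description commutes with intersections, and Theorem \ref{thm_complete} applies.

\smallskip
\noindent$(ii)\Longrightarrow(iii)$. This is a special case.

\smallskip
\noindent$(iii)\Longrightarrow(i)$. If (i) fails, the Dynkin diagram has a subdiagram of type $B_3$, $D_4$ or $G_2$. In the corresponding subsystem $\Phi'$, choose long roots $\alpha_1,\alpha_2$ with $\langle\alpha_1,\alpha_2^\vee\rangle=-1$. They are also long in their component of $\Phi$. Let $f_i$ be the parahoric function defined by $\alpha_i^\vee/2$. Then $\Phi_i$ consists of the roots $a$ with $\langle a,\alpha_i^\vee\rangle$ even. Since $\alpha_i$ is long,
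\[
\Phi_i=\{\pm\alpha_i\}\cup\{a\in\Phi\mid a\perp\alpha_i\}.
\]
So $\Phi_1\cap\Phi_2$ is orthogonal to $\alpha_1$, and $W(\Phi_1\cap\Phi_2)$ fixes $\alpha_1$.

The span of $\Phi'$ has an orthogonal basis of roots, one of which is long. One can take $e_1\pm e_2,e_3$ in $B_3$, and $e_1\pm e_2,e_3\pm e_4$ in $D_4$, and a long root with an orthogonal short root in $G_2$. As the long roots of $\Phi'$ are conjugate, each $\alpha_i$ belongs to such a basis, which then lies in $\Phi_i$. The product $w$ of the corresponding reflections is $-1$ on the span of $\Phi'$ and $1$ on its orthogonal complement, so it does not depend on $i$. Thus $w\in W(\Phi_1)\cap W(\Phi_2)$ and $w\alpha_1=-\alpha_1$. The criterion of Theorem \ref{thm_complete} fails at the origin.
\end{proof}

\begin{example}\label{ex_G2}
Take $G$ of type $G_2$ and $\ff$ as in the proof. Each $\Phi_i$ is of type $A_1\times A_1$, and
\[
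\Phi_1\cap\Phi_2=\emptyset,\qquad W(\Phi_1)\cap W(\Phi_2)=\{\pm1\}.
\]
The unique smooth affine model of type $\ff$ on $\mathbb A^2_k$ has two components over the origin. Its identity component $\gG_\ff$ is not affine. This is already visible from Lemma \ref{lem_weyl}: the closed subscheme $N_{-1}$ of $\gG_\ff$ is a $T$--torsor over the punctured plane. The same happens over $\Spec\ZZ[t]$ with the divisors $p=0$ and $t=0$.
\end{example}

\begin{remark}
The example reflects the fact that the centralizer in $G_2(\mathbb C)$ of the two involutions $\alpha_1^\vee(-1)$, $\alpha_2^\vee(-1)$ is disconnected. The special role of types $A$ and $C$ is familiar from Steinberg's study of such centralizers \cite{Ste}.
\end{remark}

\section{Embedding in a linear group}

\begin{theorem}\label{thm_linear}
In the setting of Theorem \ref{thm_complete}, assume that $f_i(0)=0$ for all $i$. Then there are a locally free $\cO_S$--module $\cE$ of finite rank and a homomorphism $\gG_\ff^\aff\to\GL(\cE)$ which is a closed immersion.
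\end{theorem}

We first consider a single concave function $f$ with $f(0)=0$, and put $\Phi_f=\{a\in\Phi\mid f(a)+f(-a)=0\}$. Let $F^k\subset\ZZ[G]$ consist of the functions whose restriction to $\Omega$ is a combination of monomials $\chi\prod x_a^{m_a}$ with $\chi\in X^*(T)$ and $\sum m_af(a)\geq k$. This is a decreasing, exhaustive and separated filtration by saturated submodules. It is stable under left and right translations by $T$, and the elements of $F^1$ vanish at $1$. We let $G$ act on $\ZZ[G]$ by right translations.

\begin{lemma}\label{lem_filtration}
(1) If $h\in F^k$ and $u_a(x)\cdot h=\sum_mx^mh_m$, then $h_m\in F^{k-mf(a)}$.

\smallskip
\noindent(2) If $w\in W\setminus W(\Phi_f)$, there is a $T\times T$--invariant function $h\in F^1$ which is equal to $1$ on the component of $N_G(T)$ indexed by $w$.
\end{lemma}

\begin{proof}
Consider $\gG_f$ over $\ZZ[z]$, with the divisor $z=0$. It is affine by Theorem \ref{thm_complete}, and it coincides with $G$ where $z$ is invertible. By normality its ring of functions is
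\[
R=\ZZ[G][z^{\pm1}]\cap\cO(\Omega_f)=\bigoplus_{k\in\ZZ}z^{-k}F^k.
\]
(1) The function $(g,\xi)\mapsto z^{-k}h\bigl(g\,u_a(z^{f(a)}\xi)\bigr)$ belongs to $R[\xi]$. So $z^{-k+mf(a)}h_m\in R$.

\smallskip
\noindent(2) By Lemma \ref{lem_weyl}, $z$ is invertible on the closed subscheme $N_w$ of $\gG_f$. Lift the function $z^{-1}$ on $N_w$ to $R$. The coefficient of $z^{-1}$ in the lift lies in $F^1$ and equals $1$ on the given component of $N_G(T)$. The same holds for its part of weight zero under $T\times T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_linear}]
We put $Y=\gG_\ff^\aff$. We may assume $n\geq1$, since otherwise $Y=G_S$. We take $\cE=\cE_0\oplus\cE_1\oplus\dots\oplus\cE_n$, where the summands are constructed below.

\smallskip
\noindent\emph{The modules $\cE_i$ for $i\geq1$.} Let $F_i^\bullet$ be the filtration defined by $f_i$. For $w\in W\setminus W(\Phi_i)$, choose $h_{i,w}\in F_i^1$ as in Lemma \ref{lem_filtration}.(2). Let $V\subset\ZZ[G]$ be a $G$--submodule of finite rank over $\ZZ$ containing all the $h_{i,w}$ and a set of generators of the ring $\ZZ[G]$ \cite[\S1.5]{Se}. Write $V=\bigoplus V_\mu$ for its weight decomposition. The weights generate $X^*(T)$.

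There are linear forms $\ell_j:X^*(T)\to\RR$ with $\ell_j(a)\leq f_j(a)$ for all roots $a$. Otherwise Farkas' lemma would give integers $c_a\geq0$ with $\sum c_aa=0$ and $\sum c_af_j(a)<0$, against concavity. We put
\[
\cE_i=\bigoplus_\mu\ \sum_k\,(V_\mu\cap F_i^k)\otimes\cO_S\Bigl(kD_i-\sum_{j\neq i}\lceil\ell_j(\mu)\rceil D_j\Bigr)\ \subset\ V\otimes K.
\]
The filtration of $V_\mu$ is finite and split over $\ZZ$, so $\cE_i$ is locally free. It is stable under $T$. It is stable under $u_a(z^{\ff(a)}\xi)$ by Lemma \ref{lem_filtration}.(1) and by the inequalities
\[
\lceil\ell_j(\mu)\rceil+mf_j(a)\geq\lceil\ell_j(\mu+ma)\rceil\qquad(m\geq0).
\]
Hence the representation of $G_K$ extends to a morphism $\Omega_\ff\to\GL(\cE_i)$. Every point of codimension one of the normal scheme $\gG_\ff$ lies in $\Omega_\ff$ or in $G_K$. So the representation extends to $\gG_\ff$, and then to $Y$.

Let $\varepsilon:V\to\ZZ$ be the projection onto $V_0$ followed by evaluation at $1$. It vanishes on $V_0\cap F_i^1$, so it induces a linear form on $\cE_i$. Now $z_i^{-1}h_{i,w}$ is a local section of $\cE_i$, and $\varepsilon(g\cdot h_{i,w})=h_{i,w}(g)$ by left $T$--invariance. Therefore the function $z_i^{-1}h_{i,w}$ is, locally on $S$, a matrix coefficient of $\cE_i$.

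\smallskip
\noindent\emph{The module $\cE_0$.} We take $\cE_0=\cO_Y/\cI^{m+1}$ with the conjugation action, where $\cI$ is the ideal of the unit section and $m$ is large. Let $X$ be the schematic image of $Y$ in $\GL(\cE)$. We claim that the map $Y\times T_S\to Y$, $(y,t)\mapsto yty^{-1}$, factors through $X\times T_S$.

It is enough to prove this for all large $m$ over each member of a finite affine cover of $S$. For $b$ in a finite set of generators of $\cO(Y)$, write
\[
b(yty^{-1})=\sum_\chi b_\chi(y)\,\chi(t).
\]
Let $J$ be the augmentation ideal of $\ZZ[T]$. The monomials of degree $\leq m$ in the $\chi_j$ form a basis of $\ZZ[T]/J^{m+1}$. Multiplying by a suitable character, we see that for large $m$ the finitely many $\chi$ which occur are part of a basis. So $b_\chi(y)$ is obtained by applying a fixed linear form to the class of $b\circ\inn(y)$ in $\cE_0$. Thus $b_\chi\in\cO(X)$, which proves the claim.

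\smallskip
\noindent\emph{Conclusion.} Since $Y$ is flat, $X$ is stable under left translations by $Y$. The claim provides a map $\varphi:T_X\to Y_X$. It is an equivariant homomorphism, because $Y\to X$ is schematically dominant. We apply Lemma \ref{lem_slice} to the smooth group $Y$ acting on $X$. The maps $Y\times X_w\to X$ form a smooth cover, over which $Y\to X$ becomes $Y\times Y_w\to Y\times X_w$. It is therefore enough to show that each $Y_w\to\GL(\cE)$ is a closed immersion.

The scheme $Y_w$ is empty unless $w\in W$. In that case, by the proof of Theorem \ref{thm_hull}, it is a $T$--torsor over the complement $S_w^+$ of the divisors $D_i$ with $w\notin W(\Phi_i)$. We may assume that $S$ is affine and that the $D_i$ are principal. The weights of $\cE$ generate $X^*(T)$, so $T_S$ is closed in $\GL(\cE)$. Hence $Y_w\to\GL(\cE)\times S_w^+$ is a closed immersion. This means that $\cO(Y_w)$ is generated by the image of $\cO(\GL(\cE))$ and by the $z_i^{-1}$ with $w\notin W(\Phi_i)$. But such a $z_i^{-1}$ is the restriction to $Y_w$ of the matrix coefficient $z_i^{-1}h_{i,w}$. So $\cO(\GL(\cE))\to\cO(Y_w)$ is surjective.
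\end{proof}

\begin{remark}
For $\ff(0)=0$, the group $\gG_\ff$ is thus always a locally closed subgroup of some $\GL(\cE)$. It can be embedded as a closed one exactly under the conditions of Theorem \ref{thm_complete}.(2). We have not proved Theorem \ref{thm_linear} for $\ff(0)\neq0$. For models of non-split groups, Theorem \ref{thm_criterion} still applies, but we have not translated it into a condition on roots.
\end{remark}

\end{document}
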